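\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Short proofs for the lookdown $h$-transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\'enard obtained two $h$-transforms of measure valued processes by
modifying the lowest levels of the lookdown particle system. He also showed
that the first one describes a Generalized Fleming Viot process conditioned
on coexistence. We prove these three theorems from the definition of the
particle system and de Finetti's theorem. Both constructions follow from one
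elementary lemma on exchangeability. The conditioning theorem follows from
two inclusions between events, and holds in total variation. We also show
that its hypothesis is satisfied whenever the underlying coalescent comes
down from infinity.
\end{abstract}

\maketitle

\section{Introduction}

Conditioning a measure valued process often amounts to giving a special role
to a few individuals. For superprocesses, this is the immortal particle of
Evans \cite{Ev} and Overbeck \cite{Ov}. The lookdown construction of Donnelly
and Kurtz \cite{DK} places the individuals on levels $1,2,\ldots$, and
recovers the population as the empirical measure of their types. H\'enard
\cite{H} discovered that the special individuals can then be put on the
lowest levels. The purpose of this note is to give a simpler and complete
derivation of his theorems.

If $Z$ is a process and $H(t,Z_t)$ is a nonnegative martingale of mean one,
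the $h$-transform of $Z$ is the process whose law on each interval $[0,t]$
has density $H(t,Z_t)$ with respect to that of $Z$. The results in question
are the following (numbers refer to the arXiv version of \cite{H}).
\begin{itemize}
\item The transform of a Generalized Fleming Viot (GFV) process by the
product of $K$ type frequencies is obtained by deleting the reproduction
events that involve two of the first $K$ levels \cite[Theorem 2.7]{H}. Under
a tail condition, it is the limit of the process conditioned on coexistence
of these types \cite[Theorem 2.8]{H}.
\item The transform by a linear functional is obtained by biasing the total
mass and the motion of the first level \cite[Theorem 3.4]{H}.
\end{itemize}

In \cite{H}, each construction is proved by projecting a martingale of the
particle system on the filtration of the empirical measure. The projection
needs the types at time $t$ to be independent given the \emph{whole past} of
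the empirical measure. This is more than de Finetti's theorem at time $t$
provides. It belongs to the theory of \cite{DK}, which couples the lookdown
system with an unordered population through a process of random permutations
(see \cite{FGN} for a recent version). The conditioning theorem is proved by
studying the first level $L(t)$ at which all $K$ types have appeared, through
its Markov property, a monotone coupling and a ratio of two limits.

We make two simplifications. First, the input from \cite{DK} is replaced by
Lemma \ref{sampling}, which says that reproduction, and weighting by a
function of the empirical measure, both preserve exchangeability. Each
construction is then one application of this lemma. Second, the analysis of
$L$ is replaced by the remark that, if only $K$ individuals at time $s$ have
descendants at time $t$, coexistence at time $t$ forces the first $K$ levels
at time $s$ to carry the $K$ types.

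The rest is not new. The two identities \eqref{density} and \eqref{density2}
for the particle systems are H\'enard's, and we prove them by his arguments
in shortened form. The treatment of a single event in Lemma \ref{sampling} is
the usual proof that coagulation preserves exchangeability
\cite[Chapter 4]{Be}, and the induction over times is that of Rogers and
Pitman \cite{RP}. Descriptions of the lookdown system by ancestor maps appear
in \cite{Fo,La}, and \cite{GOS} studies in general which random maps preserve
the exchangeability of two-type sequences.

Section 2.1 defines the particle system, Section 2.2 constructs the product
transform, and Section 2.3 treats the conditioning. There we also prove a
conjecture of \cite{H} on the tail condition, in the absence of events that
replace the whole population. Section 3 deals with the additive transform.

\section{The product type $h$-transform}

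\subsection{The particle system without mutation}
\label{model}

Write $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. For $J\subset\N$,
consider the partition of $\N$ into $J$ and singletons, and number its blocks
in the order of their least elements. Let $a_J(i)$ be the number of the block
containing $i$. A reproduction event with participants $J$ changes a sequence
of types $x$ into $x\circ a_J$: the lowest participant gives its type to all
of $J$, and the other types are pushed up in order. The map $a_J$ sends $[n]$
onto $[n']$ for some $n'\le n$. Its restriction to $[n]$ depends only on
$J\cap[n]$; it is the identity if $|J\cap[n]|\le1$, and is not injective
otherwise.

Let $c\ge0$, and let $\nu$ be a measure on $(0,1]$ with
$\int v^2\nu(dv)<\infty$. The events $(t,J)$ form a Poisson point measure
with intensity
\[
dt\otimes\Big(c\sum_{i<j}\delta_{\{i,j\}}+\int\nu(dv)\,\beta_v\Big),
\]
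where $\beta_v$ is the law of a set containing each integer independently
with probability $v$. Call an event an \emph{$n$-event} if $|J\cap[n]|\ge2$.
The $n$-events occur at the finite rate
\[
r_n=c\binom n2+\int\nu(dv)\,\big(1-(1-v)^n-nv(1-v)^{n-1}\big).
\]
For $s\le t$, the \emph{ancestor map} $A_{s,t}:\N\to\N$ is given on each
$[n]$ by $a_{J_1}\circ\cdots\circ a_{J_q}$, where $J_1,\ldots,J_q$ are the
successive $n$-events in $(s,t]$.

Let $R_0$ be a random probability measure on a Polish space $E$. Given $R_0$,
let $X_0$ be an i.i.d.\ sequence with law $R_0$, with $(R_0,X_0)$ independent
of the events. The lookdown system and the GFV process are
\[
X_t=X_0\circ A_{0,t}=X_s\circ A_{s,t},\qquad R_t=\rho(X_t).
\]
Here $\rho(x)$ is the weak limit of $n^{-1}\sum_{i\le n}\delta_{x(i)}$ if it
exists, and a fixed probability measure otherwise. Note that $\rho(x)$ does
not change when finitely many coordinates of $x$ are permuted.

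A finite measure on $E^\N$ is exchangeable if it is invariant under such
permutations. We use de Finetti's theorem in the following form
\cite[Chapter 1]{Ka}: \emph{under an exchangeable probability measure, the
limit $\rho(x)$ exists a.s., and given $\rho(x)$ the coordinates of $x$ are
i.i.d.\ with law $\rho(x)$.}

Laws of processes are taken on the $\sigma$-field generated by the
coordinates. The process $R$ has a c\`adl\`ag version \cite{DK}; this matters
only if one wishes to read the statements in Skorokhod space.

\subsection{A pathwise construction}

\subsubsection{Results}

The following lemma is used for both transforms.

\begin{lem}
\label{sampling}
For each $t$, the limit defining $R_t$ exists a.s. If $F\ge0$ is a measurable
functional of $(R_s,\,s\le t)$ and $\varphi\ge0$ is measurable on $E^K$, then
\begin{equation}
\label{key}
\E\big[F\,\varphi(X_t(1),\ldots,X_t(K))\big]
=\E\big[F\,R_t^{\otimes K}(\varphi)\big].
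\end{equation}
\end{lem}

Now take $E=[K']$ and $1\le K\le K'$. Put $H(y)=\prod_{i\le K}y\{i\}$ for a
probability measure $y$ on $E$, and assume $\E H(R_0)>0$. The system $X^h$ is
built like $X$, with two changes.
\begin{itemize}
\item[(i)] The first $K$ entries of $X^h_0$ are a uniform permutation of
$[K]$. Independently, the other entries are i.i.d.\ given a random measure,
whose law is that of $R_0$ weighted by $H(R_0)/\E H(R_0)$.
\item[(ii)] All $K$-events are deleted.
\end{itemize}

\begin{theo}[{\cite[Theorem 2.7]{H}}]
\label{product}
The empirical measures of $X^h_t$ converge a.s.\ to a limit $R^h_t$. The
process $M_t=\e^{r_Kt}H(R_t)/\E H(R_0)$ is a martingale, and $R^h$ is the
corresponding $h$-transform of $R$.
\end{theo}

\subsubsection{Proofs}

\begin{proof}[Proof of Lemma \ref{sampling}]
Let $x$ be an exchangeable random vector in $E^n$, and let $J\subset[n]$ be
an independent random set whose law is invariant under permutations. For a
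permutation $\sigma$ of $[n]$, the maps $a_J\circ\sigma$ and
$a_{\sigma^{-1}J}$ induce the same partition of $[n]$. Hence
$a_J\circ\sigma=\pi\circ a_{\sigma^{-1}J}$ for a permutation $\pi$ depending
only on $J$ and $\sigma$. Given $J$, the vector $x\circ\pi$ has the law of
$x$, so
\[
x\circ a_J\circ\sigma\overset{d}{=}x\circ a_{\sigma^{-1}J}
\overset{d}{=}x\circ a_J .
\]
Thus one event preserves exchangeability. Given the times of the $n$-events,
their sets $J\cap[n]$ are independent and have permutation invariant laws.
As $n$ is arbitrary, running the system over a fixed time interval preserves
exchangeability.

By a monotone class argument, we may take $F=\prod_jf_j(R_{t_j})$, with
$0=t_0<\cdots<t_k=t$ and bounded $f_j\ge0$. The measure
$\E[F;\,X_t\in\cdot\,]$ is obtained from the law of $X_0$ by alternately
multiplying by $f_j\circ\rho$ and running the system from $t_j$ to $t_{j+1}$.
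Both operations preserve exchangeability. De Finetti's theorem, applied to
this measure after normalization, gives \eqref{key}. With $F=1$, it gives the
existence of the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Let $B$ be the set of sequences whose first $K$ entries are a permutation of
$[K]$. Then $y^{\otimes\N}(B)=K!\,H(y)$. By Bayes' formula, $X_0^h$ has the
law of $X_0$ given $X_0\in B$, an event of probability $p=K!\,\E H(R_0)$.

On $[K]$, the map $A_{0,t}$ is the identity if $(0,t]$ contains no $K$-event,
and is not injective otherwise. So $X_t\in B$ exactly when $X_0\in B$ and
there is no $K$-event in $(0,t]$. Since $X_0$, the $K$-events and the other
events are independent,
\begin{equation}
\label{density}
\P(X_t\in B)=p\,\e^{-r_Kt},\qquad
\P\big(X_{[0,t]}\in\cdot\mid X_t\in B\big)=\P\big(X^h_{[0,t]}\in\cdot\big).
\end{equation}
In particular $X^h$ inherits the almost sure properties of $X$ on $[0,t]$,
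including the existence of the limit. For a functional $F\ge0$ of the path on
$[0,t]$, \eqref{density} and \eqref{key} give
\[
\E F(R^h)=\frac{\e^{r_Kt}}{p}\,\E\big[F(R);\,X_t\in B\big]
=\frac{\e^{r_Kt}}{p}\,\E\big[F(R)\,K!\,H(R_t)\big]=\E\big[F(R)M_t\big].
\]
So $M_t$ is the density of the law of $R^h$ on $[0,t]$, for every $t$. Such
densities form a martingale.
\end{proof}

\subsection{Conditioning on coexistence}

The map $A_{s,t}$ sends initial segments of $\N$ onto initial segments. Its
range is therefore $\{i\in\N:i\le D_{s,t}\}$ for some
$D_{s,t}\in\N\cup\{\infty\}$, and
\begin{equation}
\label{types}
\text{the types present in $X_t$ are the $X_s(i)$ with $i\le D_{s,t}$.}
\end{equation}
The number $D_{s,t}$ of ancestors depends only on the events in $(s,t]$. Put
\[
u_k(t)=\P(D_{0,t}\ge k),\qquad C_t=\{H(R_t)>0\}.
\]
By de Finetti's theorem, $C_t$ is a.s.\ the event that all the types
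$1,\ldots,K$ are present in $X_t$.

Let $L(t)\le\infty$ be the least $n$ such that
$[K]\subset\{X_t(1),\ldots,X_t(n)\}$. By \eqref{types},
$\P(L(t)<\infty\mid L(0)=k)=u_k(t)$, so the hypothesis of
\cite[Theorem 2.8]{H} reads
\begin{equation}
\label{condition}
\lim_{t\to\infty}u_{K+1}(t)/u_K(t)=0.
\end{equation}
The next statement contains that theorem. The case $\nu=0$ is treated in
\cite{Lam}.

\begin{theo}
\label{conditioned}
For $s\le t$, the total variation distance between the law of $X_{[0,s]}$
given $C_t$ and the law of $X^h_{[0,s]}$ is at most
\begin{equation}
\label{bound}
\frac{\e^{r_Ks}u_K(s)}{p}\cdot\frac{u_{K+1}(t-s)}{u_K(t-s)} .
\end{equation}
The same holds for $R$ and $R^h$. Under \eqref{condition}, the conditioned
processes therefore converge to $X^h_{[0,s]}$ and $R^h_{[0,s]}$ as
$t\to\infty$, in total variation and hence weakly.
\end{theo}

\begin{proof}
Let $G=\{X_s\in B,\ D_{s,t}\ge K\}$. By \eqref{types}, up to null sets,
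\[
G\subset C_t\subset G\cup\{D_{0,s}\ge K,\ D_{s,t}\ge K+1\}.
\]
Indeed, coexistence requires $D_{0,s}\ge K$ and $D_{s,t}\ge K$, and if
$D_{s,t}=K$ it requires $X_s\in B$. Now $D_{s,t}$ is independent of
$X_{[0,s]}$ and $D_{0,s}$. So by \eqref{density}, the law of $X_{[0,s]}$
given $G$ is that of $X^h_{[0,s]}$, and
\[
\P(G)=p\,\e^{-r_Ks}u_K(t-s),\qquad
\P(C_t\setminus G)\le u_K(s)\,u_{K+1}(t-s).
\]
The distance between $\P(\,\cdot\mid C_t)$ and $\P(\,\cdot\mid G)$ is at most
$\P(C_t\setminus G)/\P(G)$, which gives \eqref{bound}. Applying $\rho$ cannot
increase the distance.
\end{proof}

We finish this section with a criterion for \eqref{condition}. It is not
needed for the three theorems.

\begin{prop}
\label{cdi}
Assume $D_{0,1}<\infty$ a.s. For each $k\ge1$, we have $r_{k+1}>r_k$, and
there is $b_k<\infty$ such that
\[
\e^{-r_kt}\le u_k(t)\le b_k\,\e^{-r_kt},\qquad t\ge0.
\]
Hence \eqref{condition} holds, and \eqref{bound} is at most a constant times
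$\e^{-(r_{K+1}-r_K)(t-s)}$, uniformly in $s\le t$.
\end{prop}

\begin{proof}
We have $r_{k+1}-r_k=ck+k\int v^2(1-v)^{k-1}\nu(dv)$. If this vanished, then
$c=0$ and $\nu$ would be carried by $\{1\}$. With positive probability there
would be no event in $(0,1]$, and then $D_{0,1}=\infty$.

The first $k$ levels at time $t$ have distinct ancestors at time $0$ with
probability $\e^{-r_kt}$, which gives the lower bound. Any $k$ given levels
have distinct ancestors with the same probability, because $X_t$ is
exchangeable when the initial types are i.i.d.\ uniform on $[0,1]$. Choose
$n\ge k$ with $\P(D_{0,1}>n)\le\e^{-r_k}/2$. If $D_{0,t+1}\ge k$, then either
$D_{t,t+1}>n$ and $D_{0,t}\ge k$, or some $k$ of the first $n$ levels at time
$t$ have distinct ancestors. Therefore
\[
u_k(t+1)\le\tfrac12\e^{-r_k}u_k(t)+\binom nk\e^{-r_kt}.
\]
The function $w(t)=\e^{r_kt}u_k(t)$ is bounded on $[0,1]$ and satisfies
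$w(t+1)\le w(t)/2+\e^{r_k}\binom nk$, so it is bounded.
\end{proof}

\begin{rem}
Reading the events backwards shows that $D_{0,t}$ is distributed as the number
of blocks at time $t$ in the $\Lambda$-coalescent with
$\Lambda(dv)=c\,\delta_0(dv)+v^2\nu(dv)$. If $\Lambda\{1\}=0$, this number is
either a.s.\ finite for all $t>0$ (the coalescent comes down from infinity)
or a.s.\ infinite for all $t$ \cite[Proposition 23]{Pi}. In the second case
$u_k\equiv1$. So when $\nu\{1\}=0$, \emph{condition \eqref{condition} is
equivalent to coming down from infinity}, as conjectured in
\cite[Remark 2.10]{H}. Some restriction is necessary: for $c=0$,
$\nu=\delta_1$ and $K\ge2$, coexistence ends in finite time, but
$u_K(t)=u_{K+1}(t)=\e^{-t}$.

The proposition also covers the sufficient condition
$\sum_{j\ge2}1/r_j<\infty$ of \cite[Lemma 2.13]{H}. Indeed, the block count
leaves $j$ at rate $r_j$ and never returns, so
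$\P(D_{0,1}>n)\le\sum_{j>n}1/r_j$ by Markov's inequality. The recursion in
the proof refines an argument of Limic recalled in \cite[Section 2.1]{H15},
where the link between $L$ and the block count is also developed.
\end{rem}

\section{The additive $h$-transform}

\subsection{The particle system with mutation and varying size}

Let $E$ be Polish, and let $(\rP_x)_{x\in E}$ be a Markov process $\xi$ on
$E$ with c\`adl\`ag paths. The \emph{environment} is a random triple
$(R_0,Y,U)$. Here $R_0$ is a probability measure on $E$, the total mass
$Y\ge0$ is absorbed at $0$ at time $\tau\le\infty$, and $U$ is nondecreasing,
with $U_0=0$, continuous part $U^c$ and jumps $\Delta U_t\le Y_t^2$. Given
the environment, $X$ is built on $[0,\tau)$ from the following independent
ingredients.
\begin{itemize}
\item The initial types are i.i.d.\ with law $R_0$.
\item Each pair $J=\{i,j\}$ reproduces at the points of a Poisson measure
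with intensity $dU^c_t/Y_t^2$.
\item At each jump time of $U$ there is an event whose set $J$ has law
$\beta_v$, with $v=\sqrt{\Delta U_t}/Y_t$.
\item Between events, the types move independently according to $\rP$.
\end{itemize}
Events act by $x\mapsto x\circ a_J$, after any simultaneous jump of the
motion. As in \cite{DK,H}, the construction presupposes that there are
finitely many $n$-events in $[0,t]$ for every $n$ and every $t<\tau$. Put
$R_t=\rho(X_t)$ and $Z_t=Y_tR_t$, with $Z_t=0$ for $t\ge\tau$.

\emph{Lemma \ref{sampling} holds conditionally on the environment, on
$\{t<\tau\}$.} Indeed, given the environment, $X$ is a time inhomogeneous
Markov process. Given also the times of the $n$-events, their sets $J\cap[n]$
are again independent with permutation invariant laws. The only new operation
in the proof is to move the coordinates independently according to $\rP$, and
this preserves exchangeability.

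\subsection{The pathwise construction}

\subsubsection{Statement of the result}

Let $h_t(x)\ge0$ and $m(t)>0$ be deterministic. Assume that $m(t)h_t(\xi_t)$
is a martingale under each $\rP_x$, that $Y_t/m(t)$ is a martingale, and that
$z=\E Z_0(h_0)\in(0,\infty)$. The system $(Y^h,U^h,X^h)$ is defined on each
interval $[0,t]$ as follows.
\begin{itemize}
\item[(i)] The law of the environment is weighted by
$\dfrac{m(0)\,Y_t\,R_0(h_0)}{m(t)\,z}$.
\item[(ii)] Given the environment, the path of level $1$ has law
$\int R_0(dx)\,\rP_x$ weighted by $\dfrac{m(t)\,h_t(\xi_t)}{m(0)\,R_0(h_0)}$.
\item[(iii)] Given the environment, the other ingredients are as for $X$.
\end{itemize}
This is the definition of \cite[Section 3.2]{H}, with the bias of each
initial value combined with that of the subsequent evolution. The martingale
property of $Y/m$ is understood in the filtration of the environment, as is
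needed for these laws to be consistent in $t$.

\begin{theo}[{\cite[Theorem 3.4]{H}}]
The empirical measures of $X^h_t$ converge a.s.\ to a limit $R^h_t$. The
process $Z_t(h_t)/z$ is a martingale, and $Z^h=Y^hR^h$ is the corresponding
$h$-transform of $Z$.
\end{theo}

\subsubsection{Proof}

Since $a_J(1)=1$, events never change level $1$. Given an environment with
$t<\tau$, the path of this level has law $\int R_0(dx)\,\rP_x$ on $[0,t]$,
and is independent of the other ingredients. The systems $X$ and $X^h$ are
the same function of their ingredients, so the weights in (i) and (ii)
multiply. For every functional $\Phi\ge0$ of the paths on $[0,t]$,
\begin{equation}
\label{density2}
\E\,\Phi(Y^h,X^h)=z^{-1}\,\E\big[\Phi(Y,X)\,Y_t\,h_t(X_t(1))\big].
\end{equation}
Environments with $t\ge\tau$ or $R_0(h_0)=0$ contribute to neither side: in
the first case $Y_t=0$, and in the second $h_t(X_t(1))=0$ a.s.

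By \eqref{density2}, the existence of the limit passes from $X$ to $X^h$.
Apply \eqref{key} given the environment, with $K=1$ and $\varphi=h_t$. For a
functional $F\ge0$ of the path on $[0,t]$, we get
\[
\E F(Z^h)=z^{-1}\,\E\big[F(Z)\,Y_t\,h_t(X_t(1))\big]
=z^{-1}\,\E\big[F(Z)\,Z_t(h_t)\big].
\]
So $Z_t(h_t)/z$ is the density of the law of $Z^h$ on $[0,t]$ for every $t$,
and is therefore a martingale. \qed

\end{document}
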